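\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\one{\boldsymbol1}
\newcommand\gf{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\mo{\mu^\circ}
\newcommand\cE{\mathcal E}
\newcommand\tr{\operatorname{tr}}
\newcommand\ip[1]{\langle#1\rangle}

\title[Time-changed Markov processes]{Can time-changed Markov processes produce any stopping distribution?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a Markov process can be stopped so as to have a given law. Can it instead be run at a speed depending only on its position, so that it has this law at time 1? We show that it can, for every process that has resolvent densities and satisfies the sector condition locally. The stopping time must have a $\sigma$-finite occupation measure, and a condition is needed at polar starting points. The result covers Brownian motion in any dimension, elliptic diffusions, strictly stable processes and irreducible Markov chains, and it gives time-homogeneous versions of the theorems of Rost and Strassen.
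\end{abstract}

\maketitle

\section{Introduction}

Fix a Markov process and an initial law. Which distributions can the process be made to have at time 1, if all we may choose is how fast it runs at each point of the state space? Any such distribution is the law of the original process at a stopping time. This gives a necessary condition, which for transient processes is an inequality between potentials. But a stopping time may use the whole history of the path, whereas we have just one function of the position at our disposal. Is the necessary condition nevertheless sufficient? For linear Brownian motion started at the mean of the target, Ekstr\"om, Hobson, Janson and Tysk \cite{EHJT} showed that a suitable speed always exists, and hence that the option prices of one maturity can be reproduced by a time-homogeneous model. What happens for Brownian motion in space, for a process with jumps, or for a random starting point?

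Our main result is that the restriction to time-homogeneous changes of speed costs nothing. For a large class of Markov processes, transient or recurrent, reversible or not, such a time change can reproduce at time 1 both the terminal law and the occupation measure of a given stopping time. The target need not have a density. The one-dimensional argument rests on local times, which make the time-changed process depend continuously on its speed measure. In higher dimensions this continuity fails, since a speed measure may concentrate on many small traps. We exclude such traps by an a priori estimate. It comes from two facts: all time changes of a sectorial process have holomorphic semigroups with the same angle, and a positive holomorphic semigroup cannot avoid a set at one time and charge it at another.

Section~\ref{Sconstr} describes the time changes, states the main result, Theorem~\ref{Tmain}, and relates it to earlier work. Section~\ref{Sprel} contains general lemmas. In Section~\ref{Srandom} we solve the problem when time 1 is replaced by an independent random time with a bounded hazard rate. In Section~\ref{Sgeneral} we prove the a priori estimate and let the random time tend to 1. Section~\ref{Sfinance} treats the calibration of martingales in one and several dimensions. Section~\ref{Snec} gives two ways in which the theorem fails without its assumptions, and Section~\ref{Sopen} lists some questions that remain.

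\section{Construction of time-changed processes}\label{Sconstr}

Let $E$ be a locally compact separable metric space, $m$ a Radon measure on $E$ with full support, and $Y$ a Hunt process on $E$. At its lifetime $Y$ is sent to a cemetery $\partial$, and $Y_\infty:=\partial$. Functions on $E$ vanish at $\partial$. Laws are restricted to $E$, so they may have mass less than one. We write $\beta(\gf)=\int\gf\,d\beta$. A set is \emph{polar} if, from every starting point, it is a.s.\ not visited at any positive time. We make two standing assumptions.

\begin{enumerate}
\item[(D)] $Y$ is in duality with another Hunt process with respect to $m$, in the sense of \cite[Section VI.1]{BG}. Thus the resolvent $U^\lambda$ has a density $g^\lambda(x,y)$ with respect to $m$, which is $\lambda$-excessive in $x$ and $\lambda$-coexcessive in $y$.
\item[(S)] There are open sets $D_k\uparrow E$ such that $Y$, killed at its exit time $H_k$ from $D_k$, is associated with a regular, not necessarily symmetric, Dirichlet form $\cE^k$ on $L^2(D_k,m)$; see \cite{MR}. In particular $\cE^k_1:=\cE^k+\ip{\cdot,\cdot}$ satisfies the \emph{sector condition}
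\[
|\cE^k_1(v,w)|\le c_k\,\cE^k_1(v,v)^{1/2}\,\cE^k_1(w,w)^{1/2}.
\]
\end{enumerate}
We put $G^\lambda\beta(x)=\int g^\lambda(x,y)\beta(dy)$ and $\hat G^\lambda\beta(y)=\int g^\lambda(x,y)\beta(dx)$, and we call $Y$ \emph{symmetric} if the kernels $g^\lambda$ are symmetric.

\begin{example}\label{Eclass}
The assumptions hold in the following cases.
\begin{enumerate}
\item[(i)] $Y$ is associated with a regular symmetric Dirichlet form and has an absolutely continuous resolvent. An example is Brownian motion on any Riemannian manifold.
\item[(ii)] $Y$ is a L\'evy process in $\R^d$ with an absolutely continuous resolvent, and its exponent satisfies $|\operatorname{Im}\Psi|\le C(1+\operatorname{Re}\Psi)$. This includes all non-degenerate strictly stable processes.
\item[(iii)] $Y$ is the minimal diffusion of an elliptic operator $\mathcal L$ with smooth coefficients on a domain in $\R^d$. Let $m$ have a smooth positive density solving $\mathcal L^*m=0$ (see \cite[Chapter 4]{Pinsky}), and take $D_k$ smooth and relatively compact.
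\item[(iv)] $Y$ is an irreducible minimal Markov chain on a countable set. Let $m$ be a positive excessive measure, and take $D_k$ finite.
\end{enumerate}
\end{example}

Let $\kappa$ be a finite measure that charges no polar set. The set $N=\{G^1\kappa=\infty\}$ is polar, and there is a continuous additive functional $K$, finite from every starting point $x\notin N$, such that
\begin{equation}\label{revuz}
\E_x\int_0^\infty e^{-\lambda t}\gf(Y_t)\,dK_t=G^\lambda(\gf\kappa)(x),
\qquad \lambda>0,\ \gf\ge0;
\end{equation}
see Section~\ref{Sprel}. When working with $K$ we remove $N$ from the state space. For a Borel function $f:E\to[0,\infty]$ we write $(f\cdot K)_t=\int_0^tf(Y_s)\,dK_s$. Define
\begin{equation}\label{tc}
\Gamma:=f\cdot K,\qquad A_t:=\inf\{s:\Gamma_s>t\},\qquad X_t:=Y_{A_t}.
\end{equation}
We call $X$ the \emph{time change of $Y$ with speed measure} $\nu=f\kappa$. Since $A_{t+s}=A_t+A_s\circ\theta_{A_t}$, it is a time-homogeneous strong Markov process. It skips the places where $\nu$ has no mass, and it comes to rest if $\Gamma$ jumps to infinity. As in \cite{EHJT} we set $X_{0-}:=Y_0$, which may differ from $X_0$.

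\begin{example}
If $Y$ is Brownian motion in $\R^d$ and $\nu(dx)=\sigma^{-2}(x)\,dx$ with $\sigma$ scalar, then $X$ solves $dX_t=\sigma(X_t)\,dW_t$ for as long as $\Gamma$ is finite. For $d=1$ and general $\nu$ we get the generalised diffusions of \cite{EHJT}.
\end{example}

A \emph{randomised stopping time} $T$ is a stopping time for the filtration generated by $Y$ and an independent uniform variable. Its \emph{occupation measure} under $\P_\alpha$ is $\gf\mapsto\E_\alpha\int_0^T\gf(Y_t)\,dt$.

\begin{theorem}\label{Tmain}
Let $\alpha$ be a probability measure on $E$, let $T$ be a randomised stopping time whose occupation measure under $\P_\alpha$ is $\sigma$-finite, and let $\mu$ be the law of $Y_T$. Assume that either
\begin{enumerate}
\item[(a)] $\alpha$ charges no polar set, or
\item[(b)] $Y$ is symmetric, $\mu$ charges no polar set, and $G^1\mu<\infty$ $\alpha$-a.e.
\end{enumerate}
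Then there is a Borel function $f:E\to(0,\infty]$ such that the time change $X$ with speed measure $\nu=f\mu$ satisfies
\[
X_{0-}\sim\alpha\qquad\text{and}\qquad X_1\sim\mu .
\]
Moreover, $A_1$ has the same occupation measure as $T$.
\end{theorem}

The theorem leads to exact descriptions of the attainable laws.

\begin{corollary}\label{Ciff}
Let $\alpha$ be a probability measure and $\mu\ne0$ a finite measure on $E$, and assume \textup{(a)} or \textup{(b)}.
\begin{enumerate}
\item[(i)] If $\alpha U^0$ is $\sigma$-finite, then some time change of $Y$ started from $\alpha$ has law $\mu$ at time $1$ if and only if $\mu U^0\le\alpha U^0$.
\item[(ii)] If $g^1>0$ everywhere, then such a time change exists if and only if $\mu$ is the law of $Y_T$ for a randomised stopping time $T$ with $\sigma$-finite occupation measure.
\end{enumerate}
\end{corollary}

\begin{proof}
Rost's theorem \cite{Rost} says that, when $\alpha U^0$ is $\sigma$-finite, $\mu$ is the law of $Y$ at a randomised stopping time if and only if $\mu U^0\le\alpha U^0$. The occupation measure is then at most $\alpha U^0$. This gives (i).

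For (ii) we must show that $A_1$ has a $\sigma$-finite occupation measure whenever $\nu\neq0$. Let $J=(f\wedge1)\cdot K$ and $\gf(x)=\E_x\int_0^\infty e^{-t-J_t}dJ_t$. Then $\gf>0$ by \eqref{revuz}, and the Markov property gives
\[
\E_\alpha\int_0^\infty e^{-J_t}\gf(Y_t)\,dt=\E_\alpha\int_0^\infty(1-e^{-t})e^{-J_t}dJ_t\le1 .
\]
It remains to note that $J_t\le1$ for $t<A_1$.
\end{proof}

\begin{example}
Let $d\ge3$, and let $\mu$ be a probability measure on $\R^d$ with $\int|y|^{2-d}\mu(dy)<\infty$. Then $\mu$ is the law at time 1 of a time-changed Brownian motion started at 0 if and only if
\[
\int|x-y|^{2-d}\mu(dy)\le|x|^{2-d}\qquad\text{for all }x .
\]
Indeed, such a $\mu$ is a stopping distribution with no atom at 0, so it charges no polar set and (b) holds. The same is true for the isotropic stable process of index $\beta<d$, with the exponent $\beta-d$ in place of $2-d$.
\end{example}

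\begin{remark}
The earlier results for a deterministic time that we know of concern processes on the line that have local times and start from a point. Monroe \cite{Monroe} used level crossings of additive functionals to embed laws in symmetric stable processes of index greater than 1. The martingale statement for Brownian motion is due to \cite{EHJT} and, independently, to Noble \cite{N1}, who later added drift and killing \cite{N2}. From \cite{N1} we take the plan of first solving the problem for random times by a fixed point theorem, although our fixed point map is different. Like these papers, we prove existence and make no claim about uniqueness.
\end{remark}

\begin{remark}
If time 1 is replaced by an independent exponential time, the speed measure is explicit: it is $\mu$ divided by the density of the occupation measure. See Bertoin and Le Jan \cite{BL} and Cox, Hobson and Ob\l\'oj \cite{CHO}; Lemma~\ref{Lexp} below is this formula in our setting. D\"oring, Gonon, Pr\"omel and Reichmann \cite{DGPR} reach a positive regular density at time 1 by time-changing a real L\'evy process, but their speed depends on time. The existence of non-randomised stopping times of unrestricted form is studied in \cite{FF}.
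\end{remark}

\section{Preliminaries}\label{Sprel}

We use three standard consequences of (D) and (S).

\begin{enumerate}
\item[(P1)] Semipolar sets are polar; see \cite{Silverstein,Fitz}, applied in each $D_k$. The process $Y$ and its dual have the same polar sets, and a 1-excessive or 1-coexcessive function that is finite $m$-a.e.\ is finite outside a polar set \cite[Chapters II and VI]{BG}.

\item[(P2)] If a finite measure $\beta$ charges no polar set, then there are increasing Borel sets $E_k$ with $\beta(E\setminus E_k)\to0$ such that $G^1(\one_{E_k}\beta)$ and $\hat G^1(\one_{E_k}\beta)$ are bounded. Each measure $\one_{E_k}\beta$ has a continuous additive functional satisfying \eqref{revuz} for every $x$; see \cite{Revuz} and \cite[Section 5.1]{FOT}. For $\beta=\kappa$ these functionals increase to the functional $K$ above.

\item[(P3)] Let $f$ in \eqref{tc} be bounded. Then the operators
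\[
\gf\mapsto\E_x\bigl[e^{-A_t}\gf(Y_{A_t});\,A_t<H_k\bigr]
\]
form a strongly continuous semigroup on $L^2(D_k,\nu)$, which is self-adjoint if $Y$ is symmetric. Its form is the trace of $\cE^k_1$, so the numerical range of minus its generator lies in the sector $|\operatorname{Im}z|\le c_k\operatorname{Re}z$. See \cite[Theorem 6.2.1]{FOT} and \cite{Fitz}.
\end{enumerate}
The important point in (P3) is that the sector does not depend on $\nu$. The reason is that if $w$ is the potential of $\psi\nu$ for the killed process, then $\int\bar w\psi\,d\nu=\cE^k_1(w,\bar w)$, and $\nu$ does not appear on the right.

In the next two lemmas, $J$ is a finite continuous additive functional, $J'$ is either $\psi\cdot K$ or $\int_0^\cdot\psi(Y_t)\,dt$ with $\psi\ge0$, and
\[
w(x):=\E_x\int_0^\infty e^{-J_t}\,dJ'_t .
\]

\begin{lemma}\label{Lduh}
For every randomised stopping time $T$,
\[
\E_\alpha J'_T+\E_\alpha w(Y_T)=\alpha(w)+\E_\alpha\int_0^Tw(Y_s)\,dJ_s .
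\]
\end{lemma}

\begin{proof}
For every $t$ we have
\[
\one_{\{t\le T\}}+\one_{\{t>T\}}e^{-(J_t-J_T)}=e^{-J_t}+\int_0^{t\wedge T}e^{-(J_t-J_s)}\,dJ_s .
\]
Integrate against $dJ'_t$, take expectations and use the strong Markov property. All terms are nonnegative.
\end{proof}

\begin{lemma}\label{Lmass}
Let $J=\gf\cdot K$ with $\gf\ge0$ bounded. Let $\beta=\psi\kappa$ if $J'=\psi\cdot K$, and $\beta=\psi m$ otherwise. Then $\kappa(\gf w)\le\beta(E)$.

Consequently, for every Borel set $B$ and $\kappa$-a.e.\ $x\in B$, we have $\P_x$-a.s.\ $(\one_B\cdot K)_t>0$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $w_\lambda(x)=\E_x\int_0^\infty e^{-\lambda t-J_t}dJ'_t$. By \eqref{revuz} and the Markov property,
\[
G^\lambda(\gf w_\lambda\kappa)(x)=\E_x\int_0^\infty e^{-\lambda t}(1-e^{-J_t})\,dJ'_t\le G^\lambda\beta(x),\qquad x\notin N.
\]
The constant 1 is $\lambda$-coexcessive, so $\hat G^\lambda(\psi_im)\uparrow1$ for some functions $\psi_i\ge0$. Integrate the inequality against $\psi_im$, and let $i\to\infty$ and then $\lambda\to0$. This proves the first claim.

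For the second, take $\gf=j\one_B$ and $\beta=\psi m$ with $\psi>0$ integrable. If $S$ is the first time that $\one_B\cdot K$ increases, then $w\ge w_*:=\E_\cdot\int_0^S\psi(Y_t)\,dt$. Thus $j\kappa(\one_Bw_*)\le m(\psi)$ for all $j$, and $w_*=0$ $\kappa$-a.e.\ on $B$.
\end{proof}

For $0<\omega<\pi/2$, an \emph{$\omega$-semigroup} on an $L^2$ space is a holomorphic family of contractions $P_z$, $|\arg z|<\omega$, such that $P_{z+z'}=P_zP_{z'}$ and $P_t$ preserves positivity for real $t$. The adjoints $P_{\bar z}^*$ also form an $\omega$-semigroup, and Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|\partial_tP_t\|\le C_\omega/t .
\end{equation}
The next lemma is a uniform version of the fact that an irreducible positive holomorphic semigroup improves positivity. The idea of the proof comes from that result; see \cite{MajR} and \cite[Section C-III.3]{Nagel}.

\begin{lemma}\label{Lpos}
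For each $n$, let $P^n$ be an $\omega$-semigroup on $L^2(\nu_n)$, and let $v_n,w_n\ge0$ have norms bounded uniformly in $n$. Suppose that $\ip{w_n,P^n_{t_n}v_n}\to0$ for some $t_n$ in a compact subset of $(0,\infty)$. Then $\ip{w_n,P^n_tv_n}\to0$ locally uniformly in $t>0$.
\end{lemma}

\begin{proof}
Replacing $P^n_z$ by $P^n_{t_nz}$, we may assume that $t_n=1$. Write $v_n(t)=P^n_tv_n$, fix $0<\delta<1/4$, and put
\[
y_n:=\Bigl(v_n(\tfrac12)-\int_{1/2}^{1/2+\delta}|v_n'(s)|\,ds\Bigr)^+ .
\]
Then $\|y_n-v_n(\frac12)\|\le C\delta$ by \eqref{cauchy}. For $t\in[\frac12,\frac12+\delta]$ we have $0\le y_n\le v_n(t)$, and therefore
\[
0\le\ip{w_n,P^n_{1-t}y_n}\le\ip{w_n,P^n_1v_n}\to0 .
\]
So the uniformly bounded holomorphic functions $\int w_nP^n_zy_n\,d\nu_n$ tend to 0 on an interval. By Vitali's theorem they tend to 0 in the whole sector. Hence $\limsup_n\ip{w_n,P^n_{t+1/2}v_n}\le C'\delta$ for all $t>0$. Since $\delta$ is arbitrary, this limit is 0, and a second application of Vitali's theorem finishes the proof.
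\end{proof}

\section{The case of a random time}\label{Srandom}

In this section and the next, $\alpha$, $T$ and $\mu$ are as in Theorem~\ref{Tmain}, and $\P=\P_\alpha$. We assume $\mu\ne0$, since otherwise $\nu=0$ will do. The measure $\mu$ charges no polar set also in case (a), because such a set can be visited only at time 0. From now on $K$ is the functional of $\kappa=\mu$. In both cases $\alpha(N)=0$.

By \eqref{revuz} there is a Borel function $u:E\to[0,\infty]$ such that
\begin{equation}\label{u}
\E(\gf\cdot K)_T=\mu(u\gf),\qquad\gf\ge0 .
\end{equation}
We may take $u$ finite. To see this, let $\eta$ be the occupation measure of $T$ and use Lemma~\ref{Lduh} with $J_t=t$. The two choices of $J'$ give
\[
u\le\hat G^1(\alpha+\eta)\quad\mu\text{-a.e.},\qquad
\hat G^1(\alpha+\eta)\,m=\eta+\mu U^1 .
\]
The last measure is $\sigma$-finite, so $\hat G^1(\alpha+\eta)$ is finite $m$-a.e. By (P1) it is finite $\mu$-a.e. Define
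\[
V:=1/u\in(0,\infty],\qquad\Lambda:=V\cdot K,\qquad R:=\inf\{t:\Lambda_t=\infty\},\qquad\mo:=\one_{\{u>0\}}\mu .
\]
By Lemma~\ref{Lmass},
\begin{equation}\label{R0}
\P_x(R=0)=1\quad\text{for $\mu$-a.e.\ $x$ with }u(x)=0 .
\end{equation}

\begin{lemma}\label{Lexp}
For all $\psi\ge0$, $\ \E\int_0^\infty e^{-\Lambda_t}\psi(Y_t)\,dK_t=\mu(u\psi)$.
\end{lemma}

\begin{proof}
Since $V>0$, we may assume $\psi\le V\wedge1$. Apply Lemma~\ref{Lduh} with $J=(V\wedge j)\cdot K$ and $J'=\psi\cdot K$. The corresponding functions $w_j$ are at most 1, and by \eqref{u},
\[
\alpha(w_j)-\mu(u\psi)=\mu\bigl((1-ju)^+w_j\bigr).
\]
As $j\to\infty$, $w_j$ decreases to $w=\E_\cdot\int_0^\infty e^{-\Lambda_t}\psi(Y_t)\,dK_t$. The right-hand side tends to $\mu(\one_{\{u=0\}}w)$, which is 0 by \eqref{R0}.
\end{proof}

We now run $Y$ with the clock $\Lambda$ and kill it at time $R$. Put
\[
\zeta:=\Lambda_R,\qquad C_s:=\inf\{t:\Lambda_t>s\},\qquad Z_s:=Y_{C_s}\quad(s<\zeta),
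\]
and $Z_s:=\partial$ for $s\ge\zeta$. The functional $\Lambda$ is continuous on $[0,R]$ with values in $[0,\infty]$, and $R$ is a terminal time. Hence $Z$ inherits the strong Markov property. Before $R$, the measure $dK$ does not charge $\{t:u(Y_t)=0\}$, so $dK=u(Y)\,d\Lambda$. In particular
\begin{equation}\label{uint}
\int_0^su(Z_r)\,dr=K_{C_s}<\infty,\qquad s<\zeta .
\end{equation}
Let $W^\lambda$ be the resolvent of $Z$. By \eqref{revuz} and Lemma~\ref{Lexp},
\begin{equation}\label{W}
W^\lambda(x,\cdot)\ll\mo\quad\text{for all }x,\qquad\alpha W^1=\mo .
\end{equation}
Thus $Z$, stopped at an independent exponential time, has $\mo$ both as its terminal law and as its occupation measure. If $\mo=0$, then $\zeta=0$ a.s., and only Step 3 of the proof of Theorem~\ref{Tmain} is needed.

\begin{lemma}\label{Lweak}
Let $\gf_n$ be uniformly bounded and $\gf_n\to\gf$ weak$^*$ in $L^\infty(\mo)$. Then along a subsequence, a.s., the functions $s\mapsto\gf_n(Z_s)$ converge to $s\mapsto\gf(Z_s)$ weak$^*$ in $L^\infty(0,\infty)$.
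\end{lemma}

\begin{proof}
We may assume $\gf=0$. By \eqref{W}, $W^\lambda\gf_n\to0$ boundedly and pointwise. Hence
\[
\E\Bigl(\int_0^\infty e^{-\lambda s}\gf_n(Z_s)\,ds\Bigr)^2=2\,\alpha W^{2\lambda}(\gf_nW^\lambda\gf_n)\to0 .
\]
Along a subsequence the integrals tend to 0 a.s.\ for all $\lambda=1,2,\dots$, and these exponentials span a dense subspace of $L^1(0,\infty)$.
\end{proof}

\begin{theorem}\label{Trandom}
Let $h$ be continuous with $1/n\le h\le n$, and let $\tau$ be independent of $Y$ with $\P(\tau>t)=\Phi(t):=\exp(-\int_0^th)$. There is a Borel function $q:E\to[1/n,n]$ such that, with $Q_s=\int_0^sq(Z_r)\,dr$ and $S=\inf\{s:Q_s>\tau\}\wedge\zeta$,
\[
\E\gf(Z_S)=\E\int_0^S\gf(Z_s)\,ds=\mo(\gf),\qquad\gf\ge0 .
\]
\end{theorem}

\begin{proof}
The set $\mathcal Q=\{q\in L^\infty(\mo):1/n\le q\le n\}$ is convex, and it is compact and metrisable in the weak$^*$ topology. For $q\in\mathcal Q$ define
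\[
\xi_q(\gf):=\E\int_0^\zeta\Phi(Q_s)\gf(Z_s)\,ds,\qquad
\xi'_q(\gf):=\E\int_0^\zeta h(Q_s)\Phi(Q_s)\gf(Z_s)\,ds .
\]
Then $\xi_q$ is the occupation measure of $Z$ up to $S$, and $q\,\xi_q'$ is the law of $Z_S$. Both $\xi_q$ and $\xi'_q$ are finite, since $\Phi(Q_s)\le e^{-s/n^2}$ for $s<\zeta$. Both are equivalent to $\mo$ by \eqref{W}. The map $q\mapsto d\xi_q/d\xi'_q$ takes $\mathcal Q$ into itself.

This map is continuous. Indeed, if $q_j\to q$, then by Lemma~\ref{Lweak} and dominated convergence $\xi_{q_j}\to\xi_q$ and $\xi'_{q_j}\to\xi'_q$ in total variation. So the ratios converge in $\mo$-measure, and hence weak$^*$.

By the Schauder--Tychonoff theorem there is a fixed point $q$. For this $q$ the law of $Z_S$ equals $\xi_q$. Lemma~\ref{Lduh} uses only the strong Markov property, so we may apply it to $Z$, with $J_s=s$. It gives $\xi_q+\xi_qW^1=\alpha W^1+\xi_qW^1$. Thus $\xi_q=\alpha W^1=\mo$.
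\end{proof}

\section{The general case}\label{Sgeneral}

For $n\ge3$, let $h_n$ equal $1/n$ on $[0,1-2/n]$, equal $n$ on $[1-1/n,\infty)$, and be linear in between. The corresponding times $\tau_n$, with laws $\gamma_n$, satisfy
\[
\tau_n\to1\text{ in probability},\qquad\E\tau_n\le1,\qquad\P(\tau_n\le1)\ge\tfrac12 .
\]
Let $q_n$, $Q^n$ and $T_n$ be the function, the clock and the stopping time given by Theorem~\ref{Trandom}. Put
\[
a^n_t:=\inf\{s:Q^n_s>t\},\qquad X^n_t:=Z_{a^n_t},\qquad f_n:=q_n/u\quad\text{on }\{u>0\}.
\]
Thus $X^n_{\tau_n}=Z_{T_n}$ has law $\mo$. By Theorem~\ref{Trandom} and \eqref{W},
\begin{equation}\label{L1}
\mo(q_n)=\E Q^n_{T_n}\le\E\tau_n\le1,\qquad\text{and hence}\qquad\E Q^n_s\le e^s .
\end{equation}
We want to find a limit of $f_n$. The main task is to show that $X^n$ spends little time where $f_n$ is large.

We first localise. For $0<\delta<1$ and $k\ge1$, let
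\begin{gather*}
\sigma_\delta:=(\zeta-\delta)^+\wedge\delta^{-1},\qquad F_k:=\{u\ge1/k\},\\
R_k:=\inf\{t:(\one_{E\setminus F_k}\cdot K)_t>0\},\qquad\zeta_k:=\Lambda_{R_k\wedge H_k\wedge k}.
\end{gather*}
Note that $R_k\le R$, and that $Z_s\in F_k$ for a.e.\ $s<\zeta_k$.

\begin{lemma}\label{Lloc}
We have $\zeta_k\uparrow\zeta$ a.s., and
\[
\lim_{\delta\to0}\sup_n\P(\sigma_\delta\le T_n<\zeta)=0,\qquad
\lim_{k\to\infty}\sup_n\P(\zeta_k\le T_n<\zeta)=0 .
\]
\end{lemma}

\begin{proof}
Let $B=E\setminus F_k$, $J=j\one_B\cdot K$ and $w=\E_\cdot\int_0^\infty e^{-J_t}dK_t$. Write $1-e^{-J_t}=\int_0^te^{-(J_t-J_s)}dJ_s$. By the Markov property and Lemmas \ref{Lexp} and \ref{Lmass},
\[
\E\int_0^\infty e^{-\Lambda_t}(1-e^{-J_t})\,dK_t
\le\E\int_0^\infty e^{-\Lambda_s}w(Y_s)\,dJ_s=\mu(uj\one_Bw)\le\frac1k .
\]
Letting $j\to\infty$ gives $\E\int_{R_k}^\infty e^{-\Lambda_t}dK_t\le1/k$. So $K$ is a.s.\ constant between $\lim R_k$ and $R$. It is also constant after $\lim H_k$, since this limit is at least the lifetime of $Y$ by quasi-left-continuity. Hence $\zeta_k\uparrow\zeta$.

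Since $\E T_n\le1$ and $Z_{T_n}$ has law $\mo$, the strong Markov property shows that $\P_{\mo}(\zeta=0)=0$ and
\[
\P(\sigma_\delta\le T_n<\zeta)\le\P_{\mo}(\zeta\le\delta)+\delta .
\]
This gives the first limit. The second follows, because $\P(\zeta_k<\sigma_\delta)\to0$ for fixed $\delta$.
\end{proof}

Fix $k$, which we mostly omit from the notation. Let $\nu_n$ equal $f_n\mu$ on $F_k$ and $\mu$ off $F_k$. This speed measure has a bounded density, and $\nu_n(E)\le k+1$ by \eqref{L1}. Let $A^n$ be its inverse clock as in \eqref{tc}, and define
\[
M_t:=e^{-t}\one_{\{t<H_k,\ t\le R_k\}},\qquad P^n_t\gf(x):=\E_x\bigl[M_{A^n_t}\gf(Y_{A^n_t})\bigr].
\]
Up to time $R_k$ the clock of $\nu_n$ is $Q^n\circ\Lambda$. Therefore
\begin{equation}\label{comp}
Y_{A^n_t}=X^n_t\quad\text{and}\quad M_{A^n_t}\ge e^{-k}\qquad\text{on }\{a^n_t<\zeta_k\}.
\end{equation}
Conversely, $M_{A^n_t}>0$ implies $Y_{A^n_t}=X^n_t$, except possibly for one $t$ with $A^n_t=R_k$. Since $\gamma_n$ has a density, it follows that
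\begin{equation}\label{dom}
\int\alpha P^n_t\,\gamma_n(dt)\le\mo .
\end{equation}
Norms and inner products below are those of $L^2(D_k,\nu_n)$, whose elements are extended by 0 outside $D_k$.

\begin{lemma}\label{Lhol}
There is an $\omega$, depending on $k$ but not on $n$, such that each $P^n$ extends to an $\omega$-semigroup. If $Y$ is symmetric, then $P^n_t$ is self-adjoint.
\end{lemma}

\begin{proof}
Replace the indicator of $\{t\le R_k\}$ in $M_t$ by $\exp(-j(\one_{E\setminus F_k}\cdot K)_t)$. The resulting semigroup has the generator from (P3) minus the multiplication operator $j\one_{E\setminus F_k}$. The numerical range of its negative stays in the same sector. So it is an $\omega$-semigroup with $\omega$ depending only on $c_k$, and it is self-adjoint in the symmetric case. As $j\to\infty$ it converges strongly to $P^n_t$ for real $t$, by dominated convergence. Vitali's theorem extends the convergence to $|\arg z|<\omega$.
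\end{proof}

In case (a), let $E_k$ be the sets given by (P2) for $\alpha$, and put $t_0=0$. In case (b), let $E_k=\{G^1\mu\le k\}$, and put $t_0=1/2$. In both cases $\alpha(E\setminus E_k)\to0$. We write $\alpha_k=\one_{E_k}\alpha$.

\begin{lemma}\label{LL2}
There are functions $p^n_t\ge0$, $t>t_0$, such that $\alpha_kP^n_t=p^n_t\nu_n$ for a.e.\ $t>t_0$, and
\[
p^n_{t+s}=(P^n_s)^*p^n_t,\qquad\|p^n_t\|\le C\Bigl(1+\frac1{t-t_0}\Bigr),
\]
where $C$ does not depend on $n$.
\end{lemma}

\begin{proof}
We drop the index $n$. Let $\beta=\int_0^\infty e^{-s}\alpha_kP_s\,ds$ and $v=\hat G^1\alpha_k$. By \eqref{revuz}, $\beta=w\nu$ with $0\le w\le v$. We claim that $\beta P_{t_0}$ has a density $w_{t_0}$ whose norm is bounded independently of $n$, where $\beta P_0$ means $\beta$.

In case (a), $\|w\|^2\le\beta(v)\le\sup v$. In case (b), $v=G^1\alpha_k$ is 1-excessive, so $t\mapsto\alpha_kP_t(v)$ is non-increasing. By \eqref{dom},
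\[
\tfrac12\,\alpha_kP_1(v)\le\mu(v)=\alpha_k(G^1\mu)\le k .
\]
The symmetry of $P_t$ extends to all nonnegative functions by monotone convergence. So $\beta P_{1/2}$ has density $P_{1/2}w$, and
\[
\|P_{1/2}w\|^2=\beta P_1(w)\le\beta P_1(v)\le\alpha_kP_1(v)\le2k .
\]
This proves the claim.

For $t>t_0$, the measure $\beta P_t$ has density $w_t=P^*_{t-t_0}w_{t_0}$. Differentiating the identity $e^{-t}\beta P_t=\int_t^\infty e^{-s}\alpha_kP_s\,ds$, we see that $\alpha_kP_t$ has density $p_t:=w_t-\partial_tw_t$ for a.e.\ $t$. By continuity $p_t\ge0$ for all $t>t_0$. The other properties follow from the formula for $p_t$ and \eqref{cauchy}.
\end{proof}

Let $I\subset(1/2,\infty)$ be a compact interval with 1 in its interior, and put $\bar p_n=\int_Ip^n_t\,\gamma_n(dt)$. The norms $\|\bar p_n\|$ are bounded. Let $\chi_n:E\to[0,1]$ be the density with respect to $\mo$ of the measure
\[
B\mapsto\P\bigl(Z_{T_n}\in B,\ Y_0\in E_k,\ \tau_n\in I,\ T_n<\zeta_k\bigr).
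\]
By \eqref{comp} and \eqref{dom},
\begin{equation}\label{chi}
e^{-k}\chi_n\le f_n\bar p_n\le1\quad\mu\text{-a.e.\ on }F_k,\qquad
\limsup_n\mo(1-\chi_n)\le\eps_k ,
\end{equation}
where $\eps_k:=\alpha(E\setminus E_k)+\sup_n\P(\zeta_k\le T_n<\zeta)$. By Lemma~\ref{Lloc}, $\eps_k\to0$. We can now prove the a priori estimate.

\begin{lemma}\label{Lkey}
If $0<\delta<1$ and $L_n\to\infty$, then
\[
\Delta_n:=\int_0^{\sigma_\delta}\one_{\{f_n(Z_s)>L_n\}}\,dQ^n_s\to0\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Fix $k$ and $L>1$. Let $B_n=F_k\cap\{f_n>L_n\}$ and
\[
\Omega_n:=\{Y_0\in E_k,\ \sigma_\delta+\delta/2\le\zeta_k,\ Q^n_{2/\delta}\le L\}.
\]
By Lemma~\ref{Lloc} and \eqref{L1}, we can make $\sup_n\P(\{\sigma_\delta>0\}\setminus\Omega_n)$ as small as we wish by taking $k$ and $L$ large. On $\Omega_n$,
\begin{equation}\label{Delta}
\Delta_n=\int_0^L\one_{\{X^n_r\in B_n,\ a^n_r<\sigma_\delta\}}\,dr .
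\end{equation}

\emph{Case} (a). Take $I=[3/4,2]$. By \eqref{chi}, $\ip{\one_{B_n},\bar p_n}\le(k+1)/L_n$. Since $\gamma_n(I)\to1$, there are $t_n\in I$ with $\ip{\one_{B_n},p^n_{t_n}}\to0$. Apply Lemma~\ref{Lpos} to the adjoint semigroups, with $w_n=\one_{B_n}$ and $v_n=p^n_s$ for an arbitrarily small $s>0$. It gives $\ip{\one_{B_n},p^n_r}\to0$ for every $r>0$. By \eqref{comp},
\[
\P(Y_0\in E_k,\ X^n_r\in B_n,\ a^n_r<\zeta_k)\to0\qquad\text{for a.e.\ }r .
\]
Thus $\E[\Delta_n;\Omega_n]\to0$ by \eqref{Delta}, which proves the lemma in this case.

\emph{Case} (b). Now there is no bound on $p^n_r$ for $r\le1/2$, and we use the symmetry to shift time. Fix $0<r_0<1$, and let $b_n$ be the density with respect to $\nu_n$ of $\one_{B_n}\int_{r_0}^L\alpha_kP^n_r\,dr$. Put
\[
s_1=\frac{1-r_0}2,\qquad t_1=\frac12+\frac{r_0}4,\qquad I=\Bigl[1-\frac{r_0}8,\,2\Bigr].
\]
We have $0\le P^n_{s_1}b_n\le\int_{r_0}^Lp^n_{r+s_1}\,dr$. Since $r_0+s_1>1/2$, the norms $\|P^n_{s_1}b_n\|$ are bounded. For $t>s_1+t_1=1-r_0/4$,
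\[
\ip{b_n,p^n_t}=\ip{P^n_{s_1}b_n,\ P^n_{t-s_1-t_1}p^n_{t_1}} .
\]
By \eqref{chi}, $\ip{b_n,\bar p_n}\le L/L_n\to0$. So Lemma~\ref{Lpos} applies again, and $\ip{b_n,p^n_t}\to0$ locally uniformly in $t>1-r_0/4$. Hence
\[
\int_0^L\ip{b_n,P^n_t\bar p_n}\,dt=\int_0^L\!\!\int_I\ip{b_n,p^n_{t+t'}}\,\gamma_n(dt')\,dt\to0 .
\]
By the Markov property, the left-hand side equals
\[
\E\Bigl[\one_{E_k}(Y_0)\int_{r_0}^L\!\!\int_0^L\one_{B_n}(Y_{A^n_r})\,M_{A^n_{r+t}}\,\bar p_n(Y_{A^n_{r+t}})\,dt\,dr\Bigr].
\]
We bound this from below using \eqref{comp} and the substitution $s=a^n_{r+t}$, for which $dt=q_n(Z_s)\,ds$. By \eqref{chi}, $q_n\bar p_n=uf_n\bar p_n\ge e^{-k}\chi_n/k$ on $F_k$. We conclude that $\E\Xi_n\to0$, where
\[
\Xi_n:=\one_{E_k}(Y_0)\int_{r_0}^L\one_{B_n}(X^n_r)\int_{a^n_r}^{a^n_{r+L}}\one_{\{s<\zeta_k\}}\chi_n(Z_s)\,ds\,dr .
\]

Let $\Omega_n'$ be the part of $\Omega_n$ on which $\int_0^{\sigma_\delta+\delta/2}(1-\chi_n(Z_s))\,ds\le\delta/4$. By \eqref{W} and \eqref{chi},
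\[
\limsup_n\P(\Omega_n\setminus\Omega_n')\le4\delta^{-1}e^{2/\delta}\eps_k .
\]
On $\Omega_n'$ we have $a^n_{r+L}\ge\sigma_\delta+\delta/2$, so the inner integral in $\Xi_n$ is at least $\delta/4$ whenever $a^n_r<\sigma_\delta$. By \eqref{Delta}, $\Delta_n\le r_0+4\Xi_n/\delta$ on $\Omega'_n$. The lemma follows, since $r_0$ is arbitrarily small and $k$ and $L$ are arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
\emph{Step 1: the limiting clock.}
Pass to a subsequence along which, for every integer $L$, $f_n\wedge L$ converges weak$^*$ in $L^\infty(\mo)$ to some $f^L$ and the conclusion of Lemma~\ref{Lweak} holds. On $\{u>0\}$ define $f:=\sup_Lf^L$ and $q:=uf$. On $\{u=0\}$ put $f:=\infty$. Since $(u\wedge L)(f_n\wedge L)\le q_n$,
\begin{equation}\label{fatou}
\mo(q\psi)\le\liminf_n\mo(q_n\psi)\qquad\text{for bounded }\psi\ge0 .
\end{equation}
In particular $\mo(q)\le1$, so $Q_s:=\int_0^sq(Z_r)\,dr$ is finite by \eqref{W}.

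For $s<\zeta$, \eqref{uint} and Lemma~\ref{Lweak} show that a.s.
\[
\int_0^s\bigl(u(f_n\wedge L)\bigr)(Z_r)\,dr\to\int_0^s(uf^L)(Z_r)\,dr .
\]
The right-hand side increases to $Q_s$ as $L\to\infty$. For $s\le\sigma_\delta$, the left-hand side differs from $Q^n_s$ by at most $\int_0^{\sigma_\delta}\one_{\{f_n(Z_r)>L\}}\,dQ^n_r$. Since Lemma~\ref{Lkey} holds for every sequence $L_n\to\infty$, this error tends to 0 in probability when $n\to\infty$ and then $L\to\infty$. All the functions are increasing and $Q$ is continuous. Therefore
\begin{equation}\label{Qconv}
\sup_{s\le\sigma_\delta}|Q^n_s-Q_s|\to0\qquad\text{in probability, for every }\delta .
\end{equation}

We next show that $f>0$ $\mo$-a.e. Let $B=F_k\cap\{f=0\}$ and $B_n=B\cap\{f_n\le L\}$. Then $\nu_n(B_n)\le\int_B(f_n\wedge L)\,d\mu\to0$, and $\mu(B\setminus B_n)\le k/L$ by \eqref{L1}. By \eqref{chi} with $I=[3/4,2]$,
\[
\mu(B_n)\le\mo(1-\chi_n)+e^k\|\bar p_n\|\,\nu_n(B_n)^{1/2}.
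\]
Hence $\mu(B)\le k/L+\eps_k$. Letting $L\to\infty$ and then $k\to\infty$ gives $\mo(f=0)=0$. We change $f$ on a null set so that $f>0$ everywhere.

Thus $Q$ is strictly increasing on $[0,\zeta)$. By \eqref{Qconv}, and since $\tau_n\to1$,
\[
T_n\to T_\infty:=\inf\{s:Q_s>1\}\wedge\zeta\qquad\text{in probability.}
\]
By Fatou's lemma $\E T_\infty\le1$. Also $\P(T_n<\sigma_\delta,\ T_\infty=\zeta)\to0$ and $\P(T_n<\zeta)=\mo(E)$, so Lemma~\ref{Lloc} gives
\begin{equation}\label{mass}
\P(T_\infty<\zeta)\ge\mo(E).
\end{equation}

\emph{Step 2: no occupation is lost.}
Let $\xi(\gf)=\E\int_0^{T_\infty}\gf(Z_s)\,ds$. By Fatou's lemma $\xi\le\mo$. We show that equality holds. Let $\psi(x)=\P_x(\zeta=\infty)$ and $\gf=1-\psi$ on $E$. For every $t$,
\[
\mo(\gf)\le\E\int_0^{T_n\wedge t}\gf(Z_s)\,ds+\E\int_0^{T_n}\gf(Z_{s+t})\,ds .
\]
The last term equals $\P_{\mo}(t<\zeta<\infty)$. Letting $n\to\infty$ and then $t\to\infty$, we get $\mo(\gf)\le\xi(\gf)$. On the other hand, by the Markov property,
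\[
\mo(q_n\psi)=\E[Q^n_{T_n};\,\zeta=\infty]\le\P(\zeta=\infty)=\E[Q_{T_\infty};\,\zeta=\infty]=\xi(q\psi).
\]
Here we used that $\tau_n$ is independent of $Y$ with mean at most 1, and that $T_\infty<\infty$. By \eqref{fatou}, $\mo(q\psi)\le\xi(q\psi)$. So the positive measure $\mo-\xi$ integrates the strictly positive function $\gf+q\psi$ to zero, and $\xi=\mo$.

\emph{Step 3: back to $Y$.}
Let $\Gamma=f\cdot K$, define $A_1$ by \eqref{tc}, and put $S=A_1\wedge R$. On $[0,R]$ we have $\Gamma=Q\circ\Lambda$. Hence $\Lambda_S=T_\infty$ and $\{A_1<R\}=\{T_\infty<\zeta\}$. Since $dK=u(Y)\,d\Lambda$ before $R$, Step 2 and \eqref{u} give
\begin{equation}\label{same}
\E(\gf\cdot K)_S=\mu(u\gf)=\E(\gf\cdot K)_T,\qquad\gf\ge0 .
\end{equation}
If $S<\infty$, then $K$ increases immediately after $S$. This is clear if $A_1<R$. If $S=R$, it holds because $\Lambda_R=T_\infty<\infty$ while $\Lambda_{R+}=\infty$. By Lemma~\ref{Lmass}, $K$ also increases immediately after $T$ when $Y_T\in E$.

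Let $\psi\ge0$ be continuous with compact support. Use Lemma~\ref{Lduh} with $J=\lambda(V\wedge1)\cdot K$ and $J'=\lambda(V\wedge1)\psi\cdot K$. The corresponding function $w_\lambda$ is bounded by $\sup\psi$, and all terms are finite. By \eqref{same} we get $\E w_\lambda(Y_S)=\E w_\lambda(Y_T)$. Let $\lambda\to\infty$. The preceding paragraph and the right-continuity of $Y$ yield $\E\psi(Y_S)=\E\psi(Y_T)$. Thus $Y_S$ has law $\mu$.

Next use Lemma~\ref{Lduh} with $J=K$ and $J'=\int_0^\cdot\psi(Y_t)\,dt$, where $m(\psi)<\infty$. By \eqref{same} its right-hand side is the same for $S$ and $T$. The common term $\mu(w)$ on the left is finite by Lemma~\ref{Lmass}. So $S$ and $T$ have the same occupation measure.

It remains to prove that $S=A_1$ a.s. On $\{A_1<R\}$ we have $R\circ\theta_S>0$, so $u(Y_S)>0$ a.s.\ there, by \eqref{R0}. But by \eqref{mass},
\[
\P(u(Y_S)>0)=\mo(E)\le\P(A_1<R).
\]
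Hence $Y_S\in\{x\in E:u(x)=0\}$ a.s.\ on $\{S=R<\infty\}$. As $Y_S$ has law $\mu$, Lemma~\ref{Lmass} shows that $\one_{\{u=0\}}\cdot K$ then increases immediately after $R$. Since $f=\infty$ on $\{u=0\}$, we get $\Gamma_{R+}=\infty$, and so $A_1=R$.
\end{proof}

\section{Applications to Mathematical Finance}\label{Sfinance}

Option prices at two successive maturities prescribe two laws $\alpha$ and $\mu$ for a price process. By Strassen's theorem \cite{Strassen}, integrable laws can be joined by a martingale if and only if $\alpha(\gf)\le\mu(\gf)$ for all convex $\gf$. We write this as $\alpha\le_c\mu$. On the line the martingale can always be time-homogeneous. For a point mass $\alpha$, the next result is the existence theorem of \cite{EHJT}.

\begin{theorem}\label{Tline}
If $\alpha\le_c\mu$ are integrable laws on $\R$, then there is a generalised diffusion $X$ with $X_{0-}\sim\alpha$ and $X_1\sim\mu$ such that $(X_t)_{0-\le t\le1}$ is a martingale.
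\end{theorem}

\begin{proof}
Let $Y$ be Brownian motion, with local times $L^y$. It has no non-empty polar sets, so (a) holds. By \cite{CW} there is a stopping time $T$ such that $Y_T\sim\mu$ and $(Y_{t\wedge T})$ is uniformly integrable. By Tanaka's formula its occupation measure has the finite density $\E L^y_T=\int|z-y|(\mu-\alpha)(dz)$. Apply Theorem~\ref{Tmain}, and choose $y$ with $\E L^y_{A_1}=\E L^y_T$. As $t\to\infty$,
\[
\E|Y_{t\wedge A_1}-y|=\E|Y_0-y|+\E L^y_{t\wedge A_1}\to\E|Y_{A_1}-y| .
\]
So $(Y_{t\wedge A_1})$ converges in $L^1$, and optional sampling shows that $X$ is a martingale.
\end{proof}

Applying this between consecutive maturities, one can fit any finite sequence of laws that increases in convex order, with a speed measure that changes only at the maturities.

\begin{remark}
The integrability cannot be dropped; compare the first open problem in the preprint version of \cite{EHJT}. Indeed, consider any generalised diffusion started at a point. The proof of Corollary~\ref{Ciff} shows that $\E L^y_{A_1}<\infty$ for a.e.\ $y$. Then $\E|X_1|<\infty$ by Tanaka's formula and Fatou's lemma.
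\end{remark}

\begin{remark}
Suppose that $Y$ is a L\'evy process as in Example~\ref{Eclass}(ii), that $e^Y$ is a martingale, and that $\alpha$ charges no polar set. Then $Y$ is transient. Corollary~\ref{Ciff}(i) therefore identifies the laws that can be fitted by a local L\'evy model \cite{CGMY} whose speed measure does not depend on time. The supermartingale $e^X$ is a martingale up to time 1 when $\int e^y\mu(dy)=\int e^y\alpha(dy)<\infty$.
\end{remark}

With several assets, Brownian motion cannot join all pairs in convex order, so the process $Y$ must be adapted to the pair. It is then useful that Theorem~\ref{Tmain} does not require reversibility.

\begin{theorem}\label{Tstrassen}
Let $\alpha$ and $\mu$ be centred laws on $\R^d$ with finite variances. Suppose that their densities are smooth and bounded, with bounded derivatives of all orders, and that the density $\rho$ of $\mu$ is positive. Suppose that for some $r\in(0,1)$,
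\begin{equation}\label{strict}
\int\gf(x)\,\alpha(dx)\le\int\gf(rx)\,\mu(dx)\qquad\text{for all convex }\gf .
\end{equation}
Then there are a Borel function $\sigma$, with values in the positive definite matrices, and a strong Markov weak solution of
\[
dX_t=\sigma(X_t)\,dW_t,\qquad0\le t\le1,
\]
which is a square integrable martingale with $X_0\sim\alpha$ and $X_1\sim\mu$.
\end{theorem}

\begin{proof}
We first construct a smooth, integrable, positive definite matrix field $\Theta$ such that
\begin{equation}\label{theta}
\mu(\gf)-\alpha(\gf)=\frac12\int\tr(\Theta\,\nabla^2\gf)\,dx,\qquad\gf\in C_c^\infty(\R^d).
\end{equation}
If $(\xi_0,\xi_1)$ is a square integrable martingale, then by Taylor's formula the corresponding identity holds for its two laws, with the finite positive semidefinite matrix measure
\[
B\mapsto\E\int_0^12(1-s)(\xi_1-\xi_0)^{\otimes2}\,\one_B\bigl(\xi_0+s(\xi_1-\xi_0)\bigr)\,ds
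\]
in place of $\Theta\,dx$. The identity is preserved when both laws and the matrix measure are convolved with the same law.

Let $\xi,\xi'$ be independent with law $\mu$, and let $\mu_s$ be the law of $s\xi$. We go from $\alpha$ to $\mu$ in three steps:
\[
\alpha\ \longrightarrow\ \alpha*\mu_{1-r}\ \longrightarrow\ \mu_r*\mu_{1-r}\ \longrightarrow\ \mu .
\]
The first step is $\delta_0\le_c\mu_{1-r}$ convolved with $\alpha$. The second is $\alpha\le_c\mu_r$ convolved with $\mu_{1-r}$. By Strassen's theorem and the regularity of the densities, both have smooth, integrable, positive semidefinite fields. For the third step we apply
\[
r\psi(1)+(1-r)\psi(0)-\psi(r)=\int_0^1(r\wedge s-rs)\,\psi''(s)\,ds
\]
to $\psi(s)=\gf(s\xi+(1-s)\xi')$ and take expectations. This gives the field
\[
x\mapsto2\int_0^1(r\wedge s-rs)\int z^{\otimes2}\rho\bigl(x+(1-s)z\bigr)\rho(x-sz)\,dz\,ds ,
\]
which is integrable and positive definite. It is also smooth: substitute $y=x-sz$ for $s\ge1/2$ and $y=x+(1-s)z$ for $s<1/2$, and differentiate under the integral. The sum $\Theta$ of the three fields satisfies \eqref{theta}.

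Let $a=\Theta/\rho$, and let $Y$ be the minimal diffusion generated by $\mathcal L=\frac12\tr(a\nabla^2)$. We claim that $\alpha U^1=\mu$. Let $D$ be a ball, let $0\le\psi\in C_c^\infty(D)$, and let $\gf\ge0$ solve $(1-\mathcal L)\gf=\psi$ in $D$ with $\gf=0$ on $\partial D$. By \eqref{theta} and Green's formula,
\[
\mu(\psi)=\int_D\gf\,d\alpha-\frac12\int_{\partial D}\mathbf n\cdot\Theta\nabla\gf\ \ge\int_D\gf\,d\alpha ,
\]
where $\mathbf n$ is the outer normal. Letting $D\uparrow\R^d$ gives $\alpha U^1\le\mu$. Hence $\alpha U^1(\tr a)\le\int\tr\Theta<\infty$, so the local martingale $Y$ does not explode. Thus $\alpha U^1$ has mass 1, and the claim follows.

So an independent exponential time has $\mu$ both as its terminal law and as its occupation measure. Polar sets are Lebesgue null, so Theorem~\ref{Tmain}(a) applies by Example~\ref{Eclass}(iii). It gives a clock $\Gamma_t=\int_0^tc(Y_s)\,ds$ with $c>0$. This clock is finite, because $\alpha U^1(c)=\mu(c)=\E\Gamma_{A_1}\le1$, and we may take $c<\infty$ everywhere. Hence $X$ is continuous and solves the equation with $\sigma=(a/c)^{1/2}$. Finally $\E\tr\ip{X}_1=\mu(\tr a)<\infty$.
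\end{proof}

\begin{remark}
If $\alpha$ has compact support, then \eqref{strict} holds as soon as $\alpha(\gf)<\mu(\gf)$ for all convex $\gf$ that are not affine. Otherwise there would be $r_n\uparrow1$ and convex $\gf_n\ge\gf_n(0)=0$ with $\mu_{r_n}(\gf_n)<\alpha(\gf_n)=1$. Since $\rho>0$, a subsequence would converge locally uniformly to a non-affine convex $\gf$ with $\mu(\gf)\le\alpha(\gf)=1$.
\end{remark}

\section{The role of the assumptions}\label{Snec}

The sector condition is the standard sufficient condition for \emph{Hunt's hypothesis} that all semipolar sets are polar. That hypothesis is necessary for our result.

\begin{theorem}\label{Thunt}
Assume \textup{(D)} but not \textup{(S)}. If the conclusion of Theorem~\ref{Tmain} holds for all $\alpha$ and $T$ as in case \textup{(a)}, then every semipolar set is polar.
\end{theorem}

\begin{proof}
Otherwise there is a compact non-polar set $F$ with no regular points. Its hitting time $H=\inf\{t>0:Y_t\in F\}$ is a.s.\ positive from every starting point. Let $\alpha$ be the law of $Y_H$ given $H<\infty$, for a starting point from which $F$ can be hit. Then $\alpha$ is carried by $F$ and charges no polar set.

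With probability $1/2$ each, let $T$ be 0 or an independent exponential time of rate $\lambda$. Since $Y$ spends no time in $F$, we have $\one_F\mu=\alpha/2$. Suppose that $A_1$ has the same terminal law and occupation measure as $T$. By Blumenthal's zero--one law, the law of $Y_0$ on $\{A_1=0\}$ is $\one_B\alpha$ for some $B$. It is at most $\alpha/2$, so $A_1>0$ a.s. Therefore, for every $\delta>0$,
\[
\frac12=\P_\alpha(Y_{A_1}\in F)\le\P_\alpha(H\le\delta)+\P_\alpha(A_1>\delta,\ Y_{A_1}\in E)\le\P_\alpha(H\le\delta)+\frac1{2\lambda\delta}.
\]
This is false if we choose first $\delta$ small and then $\lambda$ large.
\end{proof}

The finiteness of the potential in (b) cannot simply be omitted either.

\begin{example}\label{Ebessel}
Let $Y$ be the three-dimensional Bessel process started at the polar point 0. With $m(dy)=2y^2dy$, its Green function is $g^0(x,y)=1/(x\vee y)$. The law $\mu(dy)=\frac12y^{-1/2}dy$ on $(0,1)$ is obtained by stopping $Y$ at an independent level. It charges no polar set, and $G^0\mu(y)\le2y^{-1/2}$. We show that no time change has law $\mu$ at time 1.

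Suppose that $\nu$ gives such a time change. Then $X$ is a regular diffusion on $(0,1)$ with 0 as an entrance boundary, so $\int_0^{1/2}y^{-1}\nu(dy)<\infty$. We use some classical facts \cite{IM,Kent}. The hitting time $S$ of $y$ by $X$ is a sum of independent exponential variables. Let $\lambda_y$ be their smallest rate, and $h$ the density of $S$. For small $y$ we have $\E S\le\int_0^yz^{-1}\nu(dz)\le1/8$. The transition density with respect to $\nu$ satisfies
\[
p_t(0,y)=\int_0^th(s)\,p_{t-s}(y,y)\,ds,\qquad p_t(y,y)=\int e^{-\lambda t}\,\pi_y(d\lambda)
\]
for a positive measure $\pi_y$. Moreover $\int_0^\infty p_t(y,y)\,dt\le1/y$ and $\int_1^\infty p_t(0,y)\,dt\le G^0\mu(y)$. We claim that for small $y$, with $\ell=20\log(1/y)$,
\begin{equation}\label{pb}
p_1(0,y)\le\ell\,G^0\mu(y)+2 .
\end{equation}

If $\lambda_y\le\ell$, this holds because $e^{\ell t}p_t(0,y)$ is non-decreasing in $t$. Let $\lambda_y>\ell$. We have $h(s)\le\lambda_y\P(S>s)$ and $\E e^{\lambda_yS/2}\le e^{\lambda_y\E S}$. So $h(s)\le\lambda_ye^{-\lambda_y/8}\le y$ for $s\ge1/2$, and these $s$ contribute at most 1 to $p_1(0,y)$. For $s<1/2$ we split the spectral integral at $\ell$ and get
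\[
p_{1-s}(y,y)\le\ell\int_{1-s}^\infty p_t(y,y)\,dt+\ell e^{-\ell/2}/y .
\]
The last term is at most 1. Integrating against $h(s)\,ds$ proves \eqref{pb}.

Since $\mu=p_1(0,\cdot)\,\nu$ on $(0,1)$, \eqref{pb} gives $\nu(dy)\ge c\,dy/\log(1/y)$ near 0. Hence $\int_0^{1/2}y^{-1}\nu(dy)=\infty$, a contradiction.
\end{example}

\section{Open problems}\label{Sopen}

\subsection{Hunt's hypothesis}
The local sector condition is sufficient for Theorem~\ref{Tmain}(a), and Hunt's hypothesis is necessary. Is Hunt's hypothesis also sufficient? Apart from (P1) and (P2), which follow from it, we used (S) only in Lemma~\ref{Lhol}.

\subsection{Polar starting points}
By Example~\ref{Ebessel}, Rost's inequality alone is not enough when the starting point is polar. What is the exact condition? Does (b) have a counterpart for all non-symmetric processes satisfying (S)?

\subsection{Regularity}
Our speed measure has a Borel density with respect to $\mu$. If $Y$ is an elliptic diffusion and $\mu$ has a smooth positive density, is $f$ smooth on $\{u>0\}$? Which pairs in convex order on $\R^d$, beyond those of Theorem~\ref{Tstrassen}, are joined by a time-homogeneous martingale diffusion?

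\end{document}
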